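# A short proof of the dilation theorem for strongly commuting CP-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalit proved that two strongly commuting CP-semigroups have a minimal dilation to commuting E-semigroups if they act on $B(H)$ and, by a different argument, if they are unital. We give one short proof of both theorems. It also covers nonunital semigroups on arbitrary von Neumann algebras, and it uses no earlier dilation theorem.

## 1. Introduction

A *CP-semigroup* on a von Neumann algebra is a semigroup of normal completely positive contractions, indexed by $\mathbb R_+$ or $\mathbb R_+^2$, which starts at the identity and has weak-operator continuous orbits. It is an *E-semigroup* if it consists of $*$-endomorphisms. Strong commutativity is recalled in Section 2.

**Theorem.** *Let $\varphi,\psi$ be strongly commuting one-parameter CP-semigroups on a von Neumann algebra $M\subseteq B(H)$, and put $P_{(r,s)}=\varphi_r\psi_s$. There are a Hilbert space $K\supseteq H$, a von Neumann algebra $R\subseteq B(K)$ containing the projection $p$ onto $H$, and an E-semigroup $(\alpha_t)_{t\in\mathbb R_+^2}$ on $R$, such that $pRp=M$ and*
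$$p\,\alpha_t(b)\,p=P_t(pbp)\qquad(b\in R,\ t\in\mathbb R_+^2).\tag{1}$$
*Moreover:*

1. *The dilation is minimal: the algebras $\alpha_t(M)$ generate $R$, and $p$ has central support $1$.*
2. *If $H$ is separable, so is $K$.*
3. *If $M=B(H)$, then $R=B(K)$.*
4. *If $\varphi$ and $\psi$ are unital, so is $\alpha$.*

### Previous results

One-parameter dilations are due to Bhat [2]; see [4, 8] for general $M$. Two commuting CP maps were dilated by Bhat [3] on $B(H)$ and by Solel [19] in general.

For two continuous parameters and separable $H$, Shalit proved the Theorem when the semigroups are unital [14] and when $M=B(H)$ [15]. These are the main theorems of his thesis [16, Theorems 4.3.6 and 5.2.1]. Shalit and Skeide [17] later treated the algebraic part of the unital case with GNS correspondences, for any number of parameters. They do not address continuity in time.

### What is new

The proof below replaces each of the three parts of the argument in [16].

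| Used in [16] | Used here |
|---|---|
| Product systems over $M'$, limits over all partitions, and a long associativity computation | Sorting words in two letters (Section 3) |
| Solel's dilation theorem [19] and positive definite functions on product systems, with a separate dilation theorem for the unital case | A one-step extension and a weak$^*$ limit of inner products (Section 4) |
| The Markiewicz–Shalit continuity theorem [7], joint continuity derived from Bhat's theorem, and the Arveson–SeLegue extension theorem for type I algebras | An induction and one estimate in the predual (Lemma 3) |

The last replacement is what removes the restriction to $B(H)$. To my knowledge, the nonunital case for general $M$ is new.

Several ideas are borrowed. Working with GNS correspondences and their units follows [4, 17]. Passing through finer and finer lattices by compactness is Ptak's idea [11], also used in [15]. Lemma 1 is a module form of Solel's version [19] of Andô's theorem [1]. We prove it by the one-step method of commutant lifting [5, 9]. Extending from dyadic times through the predual follows SeLegue [13]. For one parameter, Skeide [18, Appendix A.2] has also proved continuity of the dilation without [7].

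We assume only the standard facts on Hilbert modules listed next, and the fact that a weakly continuous one-parameter semigroup of operators on a Banach space is strongly continuous [6, Theorem I.5.8].

## 2. Conventions

The following facts are standard [10, 12]. Inner products are linear in the second variable.

A right $M$-module with a positive, possibly degenerate, $M$-valued inner product has a self-dual completion. Self-dual modules are called *$W^*$-modules*. For a $W^*$-module $L$, the Hilbert space $L\otimes H$ has inner product $\langle x\otimes h,y\otimes g\rangle=\langle h,\langle x,y\rangle g\rangle$ and carries an action of $M'$. The assignment $T\mapsto T\otimes1$ identifies the bounded module maps $L\to L'$ with the $M'$-intertwiners $L\otimes H\to L'\otimes H$.

Thus adjoints, square roots and projections onto $W^*$-submodules are available. So is the usual factorization: if $f^*f\le g^*g$, then $f=Cg$ for a contractive module map $C$.

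Call $Z\subseteq L$ *total* if the vectors $z\otimes h$ span a dense subspace of $L\otimes H$. A module is total in its completion. An inner-product-preserving map from a total set into a $W^*$-module extends uniquely to an isometry. The extension is unitary if the image is total.

A *correspondence* is a $W^*$-module with a normal unital left action of $M$. The tensor product of a $W^*$-module with a correspondence is the self-dual completion for
$$\langle x\otimes y,x'\otimes y'\rangle=\langle y,\langle x,x'\rangle y'\rangle .$$
It is associative, the map $b\mapsto b\otimes1$ is normal, and simple tensors from total sets are total.

**Strong commutativity.** Let $(E_r,\xi_r)$ be the GNS correspondence of $\varphi_r$. This means that $\langle\xi_r,a\xi_r\rangle=\varphi_r(a)$ and that $M\xi_rM$ is total in $E_r$. Let $(F_s,\eta_s)$ be that of $\psi_s$. The semigroup laws give isometric bimodule maps
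$$i_{r,r'}:E_{r+r'}\to E_r\otimes E_{r'},\qquad j_{s,s'}:F_{s+s'}\to F_s\otimes F_{s'},$$
with $\xi_{r+r'}\mapsto\xi_r\otimes\xi_{r'}$ and $\eta_{s+s'}\mapsto\eta_s\otimes\eta_{s'}$.

The semigroups *commute strongly* if there are bimodule unitaries $v_{r,s}:E_r\otimes F_s\to F_s\otimes E_r$ such that $v_{r,s}(\xi_r\otimes\eta_s)=\eta_s\otimes\xi_r$ and
$$\begin{aligned}
(1\otimes i_{r,r'})\,v_{r+r',s}&=(v_{r,s}\otimes1)(1\otimes v_{r',s})(i_{r,r'}\otimes1),\\
(j_{s,s'}\otimes1)\,v_{r,s+s'}&=(1\otimes v_{r,s'})(v_{r,s}\otimes1)(1\otimes j_{s,s'}).
\end{aligned}\tag{2}$$
This is [16, Definition 3.3.1], where $E_r\otimes F_s$ is written $M\otimes_{\varphi_r}M\otimes_{\psi_s}M$. It implies $\varphi_r\psi_s=\psi_s\varphi_r$.

From now on, $D\subseteq\mathbb R_+^2$ is the set of pairs of nonnegative dyadic rationals.

## 3. A graded algebra

**One lattice.** Fix $\delta=2^{-n}$ and write $E,F,\xi,\eta,v$ for $E_\delta,F_\delta,\xi_\delta,\eta_\delta,v_{\delta,\delta}$. Read a word in the letters $E,F$ as a tensor product. A *swap* applies $v^{-1}$ to an adjacent pair $F\otimes E$. Repeated swaps carry any word unitarily onto a sorted word
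$$X^n_t=E^{\otimes k}\otimes F^{\otimes l},\qquad t=(k\delta,l\delta),\qquad X_0^n=M.$$
The resulting unitary does not depend on the order of the swaps. Indeed, two different swaps available in the same word involve disjoint pairs of letters, so they commute. Induction on the number of inversions finishes the argument.

Concatenating and then sorting therefore makes the algebraic direct sum $A^n=\bigoplus_tX^n_t$ an associative graded algebra. In it, $\xi\eta=\eta\xi$. Put $\zeta_t=\xi^k\eta^l$.

**Refinement.** Let $n\ge1$. Applying $i=i_{\delta,\delta}$ or $j=j_{\delta,\delta}$ to each letter maps words of level $n-1$ isometrically into words of level $n$. Put $w=(1\otimes v)(v\otimes1)$. The first identity in (2), followed by two applications of the second, gives
$$\begin{aligned}
(j\otimes i)\,v_{2\delta,2\delta}&=(j\otimes1\otimes1)(v_{\delta,2\delta}\otimes1)(1\otimes v_{\delta,2\delta})(i\otimes1)\\
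&=(w\otimes1)(1\otimes w)(i\otimes j).
\end{aligned}$$
So one swap at level $n-1$ becomes four swaps at level $n$. We obtain inclusions of graded algebras $A^{n-1}\subseteq A^n$ which preserve the inner products and the elements $\zeta_t$.

**The union.** Let
$$A=\bigcup_nA^n=\bigoplus_{t\in D}X_t,\qquad X_t=\bigcup_nX_t^n .$$
The completion $\overline X_t$ is a correspondence, because the left action is normal on each $X_t^n$. The following properties hold at each level, and hence for the union.

* **(A1)** Multiplication induces bimodule unitaries $m_{t,u}:\overline X_t\otimes\overline X_u\to\overline X_{t+u}$.
* **(A2)** $\zeta_0=1$, $\zeta_t\zeta_u=\zeta_{t+u}$, and $\langle\zeta_t,a\zeta_t\rangle=P_t(a)$ for $a\in M$.
* **(A3)** The *monomials* $a_0\zeta_{t_1}a_1\cdots\zeta_{t_k}a_k$, with $a_i\in M$ and $\sum t_i=t$, are total in $\overline X_t$.

## 4. An invariant inner product

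We now extend the inner products of the spaces $X_t$ to all of $A$, starting with a single lattice. Keep $E,F,v$ as above.

A *pair* $(L,T,S)$ consists of a $W^*$-module $L$ and contractive module maps $T:L\otimes E\to L$ and $S:L\otimes F\to L$ such that
$$S(T\otimes1)=T(S\otimes1)(1\otimes v).\tag{3}$$
A pair $(L',T',S')$ *dilates* it if $L\subseteq L'$ and the projection $Q$ onto $L$ satisfies
$$QT'=T(Q\otimes1),\qquad QS'=S(Q\otimes1).$$
This relation is transitive.

**Lemma 1.** *Every pair dilates to a pair in which both maps are isometries.*

*Proof.* We first find a dilation in which $T'$ is isometric on $L\otimes E$. Put $L'=L\oplus(L\otimes E)$, and define
$$J=\begin{pmatrix}T\\(1-T^*T)^{1/2}\end{pmatrix}:L\otimes E\to L',\qquad T'=J(Q\otimes1).$$
Both $J$ and $J_1=J\otimes1_F$ are isometries. Consider the contractions
$$f=J(S\otimes1)(1\otimes v):L\otimes E\otimes F\to L',\qquad g=S(Q\otimes1):L'\otimes F\to L .$$
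Relation (3) says that $Qf=gJ_1$. With $\Delta=(1-g^*g)^{1/2}$, it follows that
$$f^*(1-Q)f\le1-J_1^*g^*gJ_1=(\Delta J_1)^*(\Delta J_1).$$
Hence $(1-Q)f=C\Delta J_1$ for a contraction $C:L'\otimes F\to(1-Q)L'$.

Set $S'=g+C\Delta$. The two summands have orthogonal ranges, so $S'^*S'\le g^*g+\Delta^2=1$. Also $QS'=g$ and $S'J_1=f$. Therefore
$$S'(T'\otimes1)=f(Q\otimes1\otimes1)=J(g\otimes1)(1\otimes v)=T'(S'\otimes1)(1\otimes v),$$
and $(L',T',S')$ is the required dilation.

The same step works with the roles of the two maps exchanged and $v^{-1}$ in place of $v$. Apply the two steps alternately to get successive dilations $(L_m,T_m,S_m)$, with $L_0=L$.

Once a map is isometric on a submodule, later dilations do not change it there, since a contraction cannot add an orthogonal component to an image of full length. So for $m\ge k+2$, the restrictions of $T_m$ to $L_k\otimes E$ and of $S_m$ to $L_k\otimes F$ are isometries into $L_{k+2}$ that do not depend on $m$.

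Let $L_\infty$ be the completion of $\bigcup_kL_k$. These restrictions define isometries $L_\infty\otimes E\to L_\infty$ and $L_\infty\otimes F\to L_\infty$. They satisfy (3) and the dilation identities over each $L_k$, and hence everywhere. ∎

**Lemma 2.** *There is a positive $M$-valued sesquilinear form $(\cdot\mid\cdot)$ on $A$ such that, for all $k,l\in A$, $t\in D$ and $x,y\in X_t$,*
$$(1\mid x)=\langle\zeta_t,x\rangle,\qquad(kx\mid ly)=\langle x,(k\mid l)\,y\rangle.\tag{4}$$

*Proof.* Fix a level $n$. On $L=M$ define
$$T(a\otimes x)=\langle\xi,ax\rangle,\qquad S(a\otimes y)=\langle\eta,ay\rangle.$$
These maps are contractions, and (3) holds because $v(\xi\otimes\eta)=\eta\otimes\xi$. Let $(L_\infty,V,W)$ be an isometric dilation, and let $e\in L_\infty$ be the vector $1\in M$. Then
$$V^*e=T^*e=e\otimes\xi,\qquad W^*e=S^*e=e\otimes\eta .$$

Compose $V$ and $W$ along a word in $E,F$. By (3), a swap does not change the result. We obtain isometries $U_t:L_\infty\otimes X^n_t\to L_\infty$ with $U_t^*e=e\otimes\zeta_t$, and $z\cdot x=U_t(z\otimes x)$ is a right action of $A^n$ on $L_\infty$. Consequently
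$$(k\mid l)_n=\langle e\cdot k,\;e\cdot l\rangle$$
is a positive form on $A^n$ satisfying (4).

For homogeneous $k,l\in A$, the value $(k\mid l)_n$ is defined for all large $n$ and has norm at most $\|k\|\,\|l\|$. So for all $k,l\in A$ we may define $(k\mid l)$ as the weak$^*$ limit of $(k\mid l)_n$ along a fixed free ultrafilter on $\mathbb N$. Positivity passes to the limit. So does (4), because $a\mapsto\langle x,ay\rangle$ is normal. ∎

## 5. The dilation at dyadic times

By (4) with $t=0$, the form of Lemma 2 is a module inner product on $A$. Let $\mathcal K$ be the self-dual completion. Write $[k]$ for the image of $k\in A$, and put $\Omega=[1]$. Let $K=\mathcal K\otimes H$, and let
$$R=(1\otimes M')'\subseteq B(K)$$
be the algebra of bounded module maps on $\mathcal K$. Assertion 3 of the Theorem is immediate from this definition.

Since $\langle\Omega,\Omega\rangle=1$, we may identify $H$ with $\Omega\otimes H$. Then $p\in R$, and $pbp$ acts on $H$ as $\langle\Omega,b\Omega\rangle$. Thus $pRp=M$, with $a\in M$ identified with the map $z\mapsto\Omega a\langle\Omega,z\rangle$.

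By (4), the rule $V_t([k]\otimes x)=[kx]$ defines an isometry $V_t:\mathcal K\otimes\overline X_t\to\mathcal K$. Hence
$$\alpha_t(b)=V_t(b\otimes1)V_t^*\qquad(t\in D)$$
is a normal $*$-endomorphism of $R$, and $\alpha_0=\mathrm{id}$. Associativity of $A$ gives
$$V_t(V_u\otimes1)=V_{u+t}(1\otimes m_{u,t}).\tag{5}$$
As $m_{u,t}$ is unitary, $\alpha_t\alpha_u=\alpha_{t+u}$.

For $k\in X_u$ and $x\in X_t$ we have
$$(1\mid kx)=\langle\zeta_u\zeta_t,kx\rangle=\langle\zeta_t,(1\mid k)x\rangle.$$
This says that
$$V_t^*\Omega=\Omega\otimes\zeta_t .\tag{6}$$
By (A2), it follows that $\langle\Omega,\alpha_t(b)\Omega\rangle=P_t(\langle\Omega,b\Omega\rangle)$. This is (1) for $t\in D$.

**Minimality.** Let $\mathcal W\subseteq Rp$ be the smallest set that contains $M$ and is closed under the operations
$$b\mapsto\alpha_t(b)\,a\qquad(t\in D,\ a\in M).$$
If $b\Omega=[k]$, then (6) gives $\alpha_t(b)a\Omega=[k\zeta_ta]$. So $\mathcal W\Omega$ contains the image of every monomial. The map $x\mapsto[x]$ is isometric on each $X_t$, and therefore (A3) yields
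$$\overline{\operatorname{span}}\,\mathcal WH=K.\tag{7}$$
In particular, $p$ has central support $1$.

Let $R_0\subseteq R$ be the von Neumann algebra generated by the $\alpha_t(M)$, $t\in D$. It contains $\mathcal W$. Take $z\in R_0'$, $d\in R$ and $b,c\in\mathcal W$. Since $c^*db\in M\subseteq R_0$,
$$c^*(zd-dz)b=z\,c^*db-c^*db\,z=0 .$$
By (7), $zd=dz$. Hence $R=R_0$, which gives assertion 1.

**Separability.** If $H$ is separable, then $M$ is countably generated, and hence so is $R=R_0$. Since $H$ is cyclic for $R$, the space $K$ is separable. This is assertion 2.

**Unitality.** Suppose $P_t(1)=1$. By (4),
$$(1-\zeta_t\mid1-\zeta_t)=1-P_t(1)=0,$$
and hence $[x]=[\zeta_tx]$ for every $x\in X_u$. This vector lies in the range of $V_{t+u}$, so by (5) it lies in the range of $V_t$. Thus $V_t$ is unitary and $\alpha_t(1)=1$.

## 6. Continuity and real times

The preduals of $\varphi$ and $\psi$ are weakly continuous contraction semigroups on $M_*$, so they are strongly continuous. Hence
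$$\|\omega\circ P_t-\omega\|\to0\quad\text{as }t\to0\qquad(\omega\in M_*).\tag{8}$$
We show that the dilation inherits this property.

**Lemma 3.** *For every $\rho\in R_*$, we have $\|\rho\circ\alpha_\varepsilon-\rho\|\to0$ as $\varepsilon\to0$ in $D$.*

*Proof.* Call $b\in R$ *good* if $\alpha_\varepsilon(b)h\to bh$ for all $h\in H$. The following three observations show that every element of $\mathcal W$ is good.

* Every $a\in M$ is good. Indeed, by (1),
$$\|\alpha_\varepsilon(a)h-ah\|^2=\langle h,P_\varepsilon(a^*a)h\rangle-2\operatorname{Re}\langle ah,P_\varepsilon(a)h\rangle+\|ah\|^2\to0 .$$

* If $b$ is good and $a\in M$, then $ba$ is good. Indeed, $ah\in H$ and
$$\alpha_\varepsilon(ba)h-bah=\alpha_\varepsilon(b)\bigl(\alpha_\varepsilon(a)h-ah\bigr)+\bigl(\alpha_\varepsilon(b)-b\bigr)ah .$$

* If $b$ is good and $t\in D$, then $\alpha_t(b)$ is good. To see this, put $d_\varepsilon=\alpha_\varepsilon(b)-b$. The bounded family $pd_\varepsilon^*d_\varepsilon p$ tends weakly to $0$. Since $P_t$ is normal,
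$$\|\alpha_\varepsilon(\alpha_t(b))h-\alpha_t(b)h\|^2=\|\alpha_t(d_\varepsilon)h\|^2=\langle h,P_t(pd_\varepsilon^*d_\varepsilon p)h\rangle\to0 .$$

Now let $\rho(d)=\langle cg,d\,bh\rangle$, where $b,c\in\mathcal W$ and $g,h\in H$. Using in turn that $b$ and $c$ are good, then (1), then (8), we get
$$\begin{aligned}
\rho(\alpha_\varepsilon(d))&=\langle\alpha_\varepsilon(c)g,\ \alpha_\varepsilon(d)\alpha_\varepsilon(b)h\rangle+o(1)\\
&=\langle g,P_\varepsilon(c^*db)h\rangle+o(1)\\
&=\rho(d)+o(1),
\end{aligned}$$
uniformly for $d$ in the unit ball of $R$.

By (7), these functionals separate the points of $R$, so their span is norm dense in $R_*$. Since each $\alpha_\varepsilon$ is a contraction, the lemma follows. ∎

**End of the proof of the Theorem.** For $t,u\in D$ with coordinatewise minimum $t\wedge u$,
$$\|\rho\circ\alpha_t-\rho\circ\alpha_u\|\le\|\rho\circ\alpha_{t-t\wedge u}-\rho\|+\|\rho\circ\alpha_{u-t\wedge u}-\rho\|.$$
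By Lemma 3, the map $t\mapsto\rho\circ\alpha_t$ is uniformly continuous on $D$. The predual semigroup therefore extends to a strongly continuous contraction semigroup on $R_*$ indexed by $\mathbb R_+^2$.

Taking adjoints extends $\alpha$ to a semigroup of normal contractions with weak$^*$ continuous orbits. The same estimate, together with (8), shows that $P$ has weak$^*$ continuous orbits. So (1) and the identity $\alpha_t(b^*)=\alpha_t(b)^*$ extend from $D$ to all $t$. In the unital case $\alpha_t(1)=1$ extends too, which gives assertion 4.

It remains to check that each $\alpha_t$ is multiplicative. Suppose first that $t\mapsto\alpha_t(b)$ is norm continuous. Then, for any $c\in R$, the identity
$$\alpha_t(bc)=\alpha_t(b)\alpha_t(c)$$
passes from $D$ to $\mathbb R_+^2$ by taking weak$^*$ limits. Such elements $b$ are weak$^*$ dense in $R$: for any $d\in R$, the averages $\lambda^{-2}\int_{[0,\lambda]^2}\alpha_u(d)\,du$ have norm continuous orbits and tend weak$^*$ to $d$ as $\lambda\to0$. Since $\alpha_t$ is normal, the identity holds for all $b\in R$. Thus $\alpha$ is an E-semigroup with all the stated properties. ∎
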